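# The exact exponent of LR drawings of binary trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the worst-case minimum width of an LR drawing of an $n$-node binary tree is $\Theta(n^p)$, where $p=0.42901\ldots$ is given by an explicit equation. The best previous bounds, due to Chan and Huang, were $\Omega(n^{0.429})$ and $O(n^{0.437})$. The proof reduces the problem to a covering problem in the plane, which we solve exactly.

## 1. Introduction

An *LR drawing* of an ordered rooted binary tree places a root-to-leaf path $\pi$ on a vertical line. The subtrees hanging to the left and right of $\pi$ are drawn recursively on the corresponding sides of the line. The minimum width of an LR drawing of $T$ satisfies [2, 3]

$$W(T)=\min_\pi\Big(1+\max_L W(L)+\max_R W(R)\Big),$$

where $L$ and $R$ range over the left and right subtrees of $\pi$. Empty maxima and $W(\emptyset)$ are $0$. Let $W^*(n)$ be the maximum of $W(T)$ over trees with $n$ nodes.

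**Previous results.** Chan [1] introduced these drawings and proved $W^*(n)=O(n^{0.48})$. Frati, Patrignani and Roselli [3] proved $W^*(n)=\Omega(n^{0.418})$. Chan and Huang [2] improved the bounds to $O(n^{0.437})$ and $\Omega(n^{0.429})$, and left the gap as their main open problem. To our knowledge these are the best known bounds.

Chan and Huang also identified the best exponent that their construction can give. Let $\xi>0$ be the solution of

$$(1-2^{-\xi})^{1/\xi}=2^{1/\xi}-1.$$

The left side increases and the right side decreases, so the solution is unique. Evaluation gives $1.3309<\xi<1.33093$. Their exponent is

$$p=\frac1{1+\xi}=0.42901\ldots$$

**New result.** We prove a matching upper bound.

**Theorem 1.** *For every $n\ge1$,*

$$\lfloor (n/2)^p\rfloor\le W^*(n)\le 2n^p-1.$$

*In particular, $W^*(n)=\Theta(n^p)$.*

The upper bound is the new part. The lower bound uses the construction of [2], which refines that of [3]; we include a short proof to obtain the stated constant.

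An LR drawing has height $n$, so the worst-case minimum area is $\Theta(n^{1+p})$. A minimum-width LR drawing can be computed in time $O(nW(T))$ [3], and hence in time $O(n^{1+p})$.

**Method.** We follow the path that always enters the child of larger *width*. Its nodes give a cover of a triangle by smaller triangles, and the upper bound follows from a sharp inequality for such covers (Theorem 4). The "ruler" patterns below come from [2, 3]. Combining constraints by weighted Hölder-type inequalities goes back to [1, 2]. Every numerical assertion in this paper concerns a short explicit expression and can be checked with a calculator.

## 2. Constants

Put

$$q=1+\xi=\frac1p,\qquad r=\frac q\xi,\qquad K=\frac1{1-2^{-\xi}},\qquad J=K-1=2^{-\xi}K,$$

$$\kappa=K^{-1/\xi}=2^{1/\xi}-1,\qquad \varphi=2^{-1/\xi}=\frac1{1+\kappa}.$$

Then $q\approx2.33092$, $K\approx1.65979$, $\varphi\approx0.59404$, and $J^{-1/\xi}=2\kappa$.

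For $u,v\ge0$ and $c_1,c_2>0$, Hölder's inequality gives

$$c_1u^q+c_2v^q\ge(c_1^{-1/\xi}+c_2^{-1/\xi})^{-\xi}(u+v)^q.$$

We need two instances:

$$Ku^q+Kv^q\ge J(u+v)^q, \tag{1}$$

$$Ju^q+3.16\,v^q\ge (K+J)\Big(\frac{u+v}2\Big)^q. \tag{2}$$

The second holds because $2\kappa+3.16^{-1/\xi}<1.7885<2^r(K+J)^{-1/\xi}$.

**Lemma 2.** *Let $g(u)=u^q+K(1-u)^q$. Then $g(\varphi)=\frac12$, and $g(u)\ge\frac12+3.03(u-\varphi)^2$ on $[0,1]$.*

*Proof.* We have $\varphi^\xi=K(1-\varphi)^\xi=\frac12$, so $g(\varphi)=\frac12$ and $g'(\varphi)=0$. Thus $g(u)=\frac12+(u-\varphi)^2G(u)$, where

$$G(u)=\int_0^1(1-\tau)\,g''(\varphi+\tau(u-\varphi))\,d\tau.$$

Since $2<q<3$, the function $g''$ is concave, and so is $G$. Finally, $G(0)=(K-\frac12)/\varphi^2>3.2$ and $G(1)=1/(2(1-\varphi)^2)>3.03$. ∎

## 3. A criterion for width, and the lower bound

Let $T_v$ be the subtree rooted at $v$, and let $L_v,R_v$ be the left and right subtrees of $v$. Call $v$ an *$(a,b)$-node* if $W(L_v)\ge a$ and $W(R_v)\ge b$. Part (c) below is closely related to the feasible pairs of [3].

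**Lemma 3.**

(a) *$W(T_v)\le W(T)$ for every node $v$.*

(b) *$W(T_v)\le1+\max(W(L_v),W(R_v))$.*

(c) *For an integer $k\ge2$, we have $W(T)\ge k$ if and only if $T$ has an $(a,b)$-node for all positive integers $a,b$ with $a+b=k$.*

*Proof.* (a) It suffices to consider a child $v$ of the root. Either $T_v$ hangs off an optimal path, or that path restricts to a root-to-leaf path of $T_v$.

(b) Use the path that goes left whenever possible, and apply (a).

(c) Suppose there is no $(a,b)$-node. Walk down from the root. At a node $v$ with two children, go right if $W(L_v)<a$. Otherwise $W(R_v)<b$, and we go left. This path shows that $W(T)\le a+b-1$.

Conversely, suppose $W(T)<k$. Fix an optimal path. There are positive integers $a,b$ with $a+b=k$ such that its left subtrees have width less than $a$ and its right subtrees have width less than $b$. No node on the path is an $(a,b)$-node. By (a), neither is any node off the path. ∎

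**Proof of the lower bound in Theorem 1.** We construct full binary trees $F_k$ with $W(F_k)\ge k$ and at most $k^q$ leaves. Let $F_1$ be a single node. For $k\ge2$, put $j=\lfloor\varphi k\rfloor$ and $d=k-1-j\le(1-\varphi)k$.

Label the block of $d$ integers $j+1,\dots,k-1$ as follows. If the block is nonempty, label a middle element with the length of the block, and recurse on the two remaining blocks. Each of these has at most half the length. The labels $\rho_i$ therefore satisfy $\sum\rho_i^q\le Kd^q$. Among any $a$ consecutive elements, the first to be labelled receives a label at least $a$.

Let $U_{j+1}$ consist of a root with two copies of $F_j$ as its subtrees. For $j<i<k$, obtain $U_{i+1}$ by adding a path of two nodes above $U_i$. One new node gets a copy of $F_{\rho_i}$ as its left subtree, and the other gets a copy as its right subtree.

We show by induction that $W(U_i)\ge i$. Let $a+b=i$. If $a,b\le j$, the root of $U_{j+1}$ is an $(a,b)$-node. If $b>j$, some $i'\in\{b,\dots,i-1\}$ has $\rho_{i'}\ge a$. A node added at step $i'$ has left subtree $F_{\rho_{i'}}$ and a right subtree containing $U_{i'}$, so it is an $(a,b)$-node. The case $a>j$ is symmetric, and Lemma 3(c) applies.

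Set $F_k=U_k$. It has at most $2j^q+2Kd^q\le2g(\varphi)k^q=k^q$ leaves, and so fewer than $2k^q$ nodes. For $n\ge2$, take $k=\lfloor(n/2)^p\rfloor$ and add a path above the root to reach $n$ nodes. ∎

## 4. Reduction to a covering inequality

A *piece* has a *side* (left or right), a *size* $s$ and a *time* $t$, with $0<s\le t$. Its *cost* is $s^q$. For real $a,b>0$:

- a left piece covers $(a,b)$ if $a<s$ and $b<t\le a+b$;
- a right piece covers $(a,b)$ if $b<s$ and $a<t\le a+b$.

"Larger" refers to size and "later" to time.

A *$w$-cover* is a countable family of pieces of finite total cost, with sizes less than $w$ and times at most $w$, that covers every $(a,b)$ with $a,b>0$ and $a+b<w$.

In a cover, only finitely many pieces exceed any positive size, so every nonempty subfamily has a largest piece. If $\mathcal D$ is a $w$-cover and $0<u\le w$, its pieces of time less than $u$ form a $u$-cover, denoted $\mathcal D_{<u}$.

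**Theorem 4.** *Every $w$-cover has cost at least $w^q$.*

We first show that this is sharp. For $y<u\le2y$, the *left ruler* on $[y,u)$ has one left piece for each dyadic subinterval of $[y,u)$, including the whole interval. The size of the piece is the length of the subinterval, and its time is the midpoint. The ruler costs $K(u-y)^q$. It covers every $(a,b)$ with $y\le b<a+b<u$: take the smallest half-open dyadic subinterval containing both $b$ and $a+b$. Right rulers are symmetric.

A piece of size and time $\varphi w$, together with both rulers on $[\varphi w,w)$, covers all points with $\varphi w\le a+b<w$. By Lemma 2, these pieces cost

$$(\varphi^q+2K(1-\varphi)^q)w^q=w^q-(\varphi w)^q.$$

Repeating with $\varphi w,\varphi^2w,\dots$ gives a $w$-cover of cost exactly $w^q$.

**Proof of the upper bound in Theorem 1, assuming Theorem 4.** Let $T$ have $n$ nodes and width $W$. We prove $(W+1)^q\le2^qn$ by induction on $n$.

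Let $\pi$ be a root-to-leaf path that always enters a child subtree of maximum width, and let $h$ be its number of nodes. By Lemma 3(b), $h\ge W$.

For each node $v$ of $\pi$ with two children, put $X=W(L_v)+1$ and $Y=W(R_v)+1$. Create a piece of size $\min(X,Y)$ and time $\max(X,Y)$, which is left if $X\le Y$ and right otherwise. It covers exactly the points with

$$a<X\le a+b,\qquad b<Y\le a+b.$$

Its size is one more than the width of the subtree hanging off $\pi$ at $v$. By induction, these *tree pieces* cost at most $2^q(n-h)$ in total.

We claim that a tree piece covers $(i,j)$ whenever $i,j$ are positive integers with $i+j\le W$. Let $u$ be the lowest node of $\pi$ with $W(T_u)\ge i+j$. All proper subtrees of $T_u$ have width less than $i+j$. By Lemma 3(c), $T_u$ contains an $(i,j)$-node $v$. If $v$ is off $\pi$, then both child subtrees of its lowest ancestor on $\pi$ have width at least $W(T_v)\ge\max(i,j)$. So we may take $v$ on $\pi$, and its piece covers $(i,j)$.

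Add a $2$-cover of cost $2^q$, and both rulers on $[k,k+1)$ for $k=2,\dots,W$. Consider a point with $2\le a+b<W+1$.

- If $a,b\ge1$, a tree piece covering $(\lfloor a\rfloor,\lfloor b\rfloor)$ also covers $(a,b)$.
- Otherwise, by symmetry let $a<1$, and put $k=\lfloor a+b\rfloor$. If $b\ge k$, a left ruler covers the point. If $b<k$, a tree piece covering $(1,k-1)$ has $1<X\le k=Y$, so it covers the point.

Discarding pieces of time at least $W+1$ leaves a $(W+1)$-cover. Since $2K<2^q$, Theorem 4 gives

$$(W+1)^q\le2^q(n-h)+2^q+2K(W-1)\le2^qn.\qquad∎$$

The rest of the paper proves Theorem 4.

## 5. The structure of covers

**Lemma 5.** *Let $0<y<u\le w$, and suppose that all left pieces of a $w$-cover have size at most $y$. Consider its right pieces with time in $(y,u)$.*

(a) *One of them has size at least $u-y$.*

(b) *Together they cost at least $K(u-y)^q$.*

(c) *If any one piece is excluded, the rest cost at least $J(u-y)^q$.*

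*The same holds with the sides exchanged.*

*Proof.* For $0<b<u-y$, no left piece covers $(y,b)$. So this point is covered by a right piece with size greater than $b$ and time in $(y,u)$. A largest piece in this time interval proves (a).

Suppose (b) holds for all such intervals with a constant $K_i$ in place of $K$, as it does for $K_0=0$. Split $(y,u)$ at the time of the piece from (a). By convexity, (b) then holds with $K_{i+1}=1+2^{-\xi}K_i$. Since $K_i\to K$, (b) follows.

For (c), if the excluded piece is one of those considered, split the interval at its time and use (b) and (1). Otherwise use (b). ∎

We also use (b) and (c) in the trivial case $y=u$.

Fix $0<w_0\le1$ and $\varepsilon\ge0$ such that

$$\text{every $u$-cover with $u\le w_0$ costs at least $u^q-\varepsilon$.} \tag{3}$$

These two numbers will be chosen at the end of the proof.

A *marked cover* $M=(\mathcal D,B)$ with *parameters* $(w,t,s)$ consists of a $w$-cover $\mathcal D$, with $w\le w_0$, and a piece $B\in\mathcal D$ of time $t$ and size $s$, such that:

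(i) every piece of $\mathcal D$ has size at most $t$;

(ii) no piece on the side of $B$ with time at least $t$ is larger than $B$.

Let $H(M)$ be $\varepsilon$ plus the cost of $\mathcal D$, **omitting the pieces on the side of $B$ that have time greater than $t$**.

Count $B$, the cover $\mathcal D_{<t}$, and the pieces on the other side with time in $(t,w)$. By (3) and Lemma 5,

$$H(M)\ge s^q+t^q+K(w-t)^q. \tag{4}$$

The next lemma gives more precise bounds.

**Lemma 6.** *Every marked cover $M$, with parameters $(w,t,s)$, can be assigned one of four types S, C, R₁, R₂ so that the statements below hold. "Type R" means R₁ or R₂. In types C and R₂, $M$ has a* successor *$M'$, which is a marked cover with parameters $(t,t',s')$.*

**Type S.** *For some $\ell$ with $w-t\le\ell\le\min(s,w/2)$,*

$$H(M)\ge w^q+s^q-K\big(\ell^q-(\ell-w+t)^q\big). \tag{5}$$

*Moreover, for all $m\ge w$ and $0\le d\le s$,*

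$$H(M)+K(m-t)^q\ge w^q+J\big((d+m-w)^q-d^q\big). \tag{6}$$

**Type C.** *We have $s+s'\ge w$ and*

$$H(M)\ge s^q+K(w-t')^q+H(M'). \tag{7}$$

**Type R.** *For some $z\in[s,t]$,*

$$H(M)\ge z^q+(w-z)^q+J(w-t)^q+t^q. \tag{8}$$

*We call $\delta=t-z$ the* gap *of $M$. In type R₁ we also have*

$$H(M)\ge z^q+t^q+K(w-z)^q-3.16\,\delta^q. \tag{9}$$

*In type R₂, the successor is not of type S, we have $t'\ge z$, and*

$$H(M)\ge z^q+(w-z)^q+J(w-t')^q+H(M'). \tag{10}$$

*Proof.* By symmetry let $B$ be a left piece. Let $z$ be the largest size of a left piece. Right pieces exist by Lemma 5; let $x$ be their largest size. Then $s\le z\le t$ and $x,z<w$.

*Type S.* We assign this type exactly when some left piece larger than $B$ has time greater than $x$. Let $Q$ be a latest such piece, let $y$ be its time, and put $\ell=w-y$. By (ii), $x<y<t$. All left pieces later than $Q$ have size at most $s$, so Lemma 5(a) gives $\ell\le s$. Also $s<y$, since $Q$ is larger than $B$. Hence $\ell\le w/2$.

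Delete all left pieces later than $Q$, and insert the left ruler on $[y,w)$. The result is still a $w$-cover. Indeed, a point covered by a deleted piece has $a<s$ and $a+b>y$. It is covered by $Q$ if $b<y$, and by the ruler otherwise.

By (3), the undeleted pieces therefore cost at least $w^q-\varepsilon-K\ell^q$. Besides these, $H(M)$ counts $B$ and the left pieces with time in $(y,t)$. The latter cost at least $K(t-y)^q$. This proves (5).

The right side of (5) is nonincreasing in $\ell$, so

$$H(M)\ge w^q-Js^q+K(s-w+t)^q.$$

Adding $K(m-t)^q$ and using (1) proves (6) for $d=s$. The right side of (6) is nondecreasing in $d$, so (6) holds for all $d\le s$.

*An auxiliary piece.* Now suppose that $M$ is not of type S. We choose a right piece $A$, with size $s_A$ and time $\tau$.

- If $x\ge s$, let $A$ be a largest right piece. Any left piece larger than $B$ has time, and hence size, at most $x$. Thus $s\le z\le x=s_A$. Lemma 5(a), applied to left pieces with time in $(x,w)$, gives $s\ge w-x$.
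- If $x<s$, then $z=s$. Let $A$ be a largest right piece with time in $(s,w)$. Lemma 5(a) gives $s_A\ge w-s$.

In both cases $\tau\ge\max(x,z)$, and no right piece with time in $[\tau,w)$ is larger than $A$. Furthermore,

$$s+s_A\ge w,\qquad s^q+s_A^q\ge z^q+(w-z)^q. \tag{11}$$

In the first case, the last inequality follows from convexity and $s\le z\le s_A$.

*Type C.* We assign this type if $\tau<t$. Then $M'=(\mathcal D_{<t},A)$ is a marked cover. The piece $B$ and the right pieces with time in $(\tau,w)$ are counted in $H(M)$ but not in $H(M')$. Lemma 5(b) gives (7).

*Type R.* It remains to treat $\tau\ge t$. Count $\mathcal D_{<t}$, the pieces $A$ and $B$, and the right pieces other than $A$ with time in $(t,w)$. By (3), (11) and Lemma 5(c), we get (8). If $z=t$, this is also (9), and we assign type R₁.

If $z<t$, let $B'$ be a largest right piece with time in $(z,t)$. Let $t'$ be its time and $s'$ its size. Every piece of $\mathcal D_{<t}$ has size at most $\max(z,s')\le t'$, so $M'=(\mathcal D_{<t},B')$ is a marked cover.

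Neither $B$ nor any right piece later than $B'$ is counted in $H(M')$. Thus (11) and Lemma 5(c) on $(t',w)$ give (10). If $M'$ is not of type S, we assign type R₂ to $M$.

If $M'$ is of type S, we assign type R₁ and must prove (9). Put $m_0=w$ and $m_1=\tau$. For $i\ge1$, as long as $m_i-z>s'$, use Lemma 5(a) to choose a right piece of size at least $m_i-z$ with time $m_{i+1}\in(z,m_i)$. This piece is larger than $B'$, so $m_{i+1}\ge t$. Only finitely many pieces are larger than $B'$. Hence the process stops at some $m_j\ge t$ with $d:=m_j-z\le s'$.

In addition to $H(M')$, count $A$, $B$, the chosen pieces, and the right pieces in the open time intervals $(m_{i+1},m_i)$ and $(t',m_j)$. By (11) and Lemma 5(b),

$$H(M)\ge H(M')+K(m_j-t')^q+z^q+\sum_{i=0}^{j-1}\Big((m_i-z)^q+K(m_i-m_{i+1})^q\Big).$$

By (1), the $i$th summand is at least $K(m_i-z)^q-K(m_{i+1}-z)^q$. So the sum is at least $K(w-z)^q-Kd^q$. Apply (6) to $M'$ with $m=m_j$, noting that $m_j-t=d-\delta$. We obtain

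$$H(M)\ge z^q+t^q+K(w-z)^q+J(2d-\delta)^q-(K+J)d^q.$$

Inequality (2), with $u=2d-\delta$ and $v=\delta$, now gives (9). ∎

## 6. Linearised bounds

To combine the bounds of Lemma 6, we compare each with a linear function. For $\alpha,\beta,\gamma\ge0$ and a marked cover $M$ with parameters $(w,t,s)$, define

$$E_M(\alpha,\beta,\gamma)=\frac{q(\alpha w+\beta t+\gamma s)-H(M)}{\xi}.$$

Write $\langle f\rangle=f^r$, and put $\sigma=(1-J/2)^{-1/\xi}$. Young's inequality states that

$$\frac{qfu-cu^q}{\xi}\le c^{-1/\xi}\langle f\rangle\qquad(f,u\ge0,\ c>0). \tag{12}$$

For $c=1,\ K,\ J,\ 1-J/2$, the factor $c^{-1/\xi}$ equals $1,\ \kappa,\ 2\kappa,\ \sigma$, respectively.

**Lemma 7.** *Let $\lambda,\theta\ge0$. Each bound below on $E=E_M(\alpha,\beta,\gamma)$ holds when its arguments in angle brackets are nonnegative. Bound (T) holds for every $M$. The others hold for the type named in the label.*

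$$E\le\langle\gamma\rangle+\kappa\langle\alpha\rangle+\langle\alpha+\beta\rangle. \tag{T}$$

$$E\le\langle\gamma\rangle+\kappa\langle\beta\rangle+\sigma\langle\alpha+\beta/2\rangle. \tag{S}$$

$$E\le\langle\gamma+\lambda\rangle+\kappa\langle\alpha-\lambda\rangle+E_{M'}(\beta,\alpha-\lambda,\lambda). \tag{C}$$

$$E\le\langle\gamma+\lambda-\theta\rangle+\langle\lambda\rangle+2\kappa\langle\alpha-\lambda\rangle+\langle\alpha+\beta-\lambda+\theta\rangle-r\theta\delta. \tag{R}$$

$$E\le\langle\alpha+\gamma-\theta\rangle+\kappa\langle\alpha\rangle+\langle\beta+\theta\rangle+(3.16\,\delta^q-q\theta\delta)/\xi. \tag{R1}$$

$$E\le\langle\gamma+\lambda-\theta\rangle+\langle\lambda\rangle+2\kappa\langle\alpha-\lambda\rangle+E_{M'}(\beta,\alpha-\lambda+\theta,0). \tag{R2}$$

*Bound (C) with $\lambda=0$ also holds in type R₂.*

*Proof.* In type S, replacing $\ell$ by $w/2$ in (5) gives

$$H(M)\ge s^q+K(t-w/2)^q+(1-J/2)w^q,\qquad t\ge w/2. \tag{13}$$

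In each row of the following table, the last entry is at least $\alpha w+\beta t+\gamma s$. This uses $s+s'\ge w$ in type C, $z\ge s$ in type R, and $t'\ge z$ in type R₂. Combine that entry with the indicated lower bound on $H(M)$, and apply (12) term by term.

| Bound | From | Linear expression |
|---|---|---|
| (T) | (4) | $\gamma s+\alpha(w-t)+(\alpha+\beta)t$ |
| (S) | (13) | $\gamma s+\beta(t-w/2)+(\alpha+\beta/2)w$ |
| (C) | (7) | $(\gamma+\lambda)s+(\alpha-\lambda)(w-t')+\beta t+(\alpha-\lambda)t'+\lambda s'$ |
| (R) | (8) | $(\gamma+\lambda-\theta)z+\lambda(w-z)+(\alpha-\lambda)(w-t)+(\alpha+\beta-\lambda+\theta)t-\theta\delta$ |
| (R1) | (9) | $(\alpha+\gamma-\theta)z+\alpha(w-z)+(\beta+\theta)t-\theta\delta$ |
| (R2) | (10) | $(\gamma+\lambda-\theta)z+\lambda(w-z)+(\alpha-\lambda)(w-t')+\beta t+(\alpha-\lambda+\theta)t'$ |

For the last assertion, note that (10) implies (7), because $s\le z\le t'$. ∎

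All arguments in angle brackets below lie in $[0,1]$. The numerical upper bounds on these sums can therefore be checked by substituting the bounds

$$r>1.75135,\qquad\kappa<0.6834,\qquad\sigma<1.351.$$

The next lemma handles arbitrarily long chains of successors.

**Lemma 8.** *Every marked cover satisfies $E_M(.18,.144,.081)\le.1562$.*

*Proof.* Put $\mathbf f=(.18,.144,.081)$, and let $c>0$. In type S,

$$E_M(c\mathbf f)\le\big(\langle.081\rangle+\kappa\langle.144\rangle+\sigma\langle.252\rangle\big)c^r<.1562\,c^r.$$

In type R, bound (R) with $\lambda=.115c$ and $\theta=0$ gives

$$E_M(c\mathbf f)\le\big(\langle.196\rangle+\langle.115\rangle+2\kappa\langle.065\rangle+\langle.209\rangle\big)c^r<.1562\,c^r.$$

In type C, bound (C) with $\lambda=.0648c$ gives

$$E_M(c\mathbf f)\le\big(\langle.1458\rangle+\kappa\langle.1152\rangle\big)c^r+E_{M'}(.8c\,\mathbf f).$$

Here $\langle.1458\rangle+\kappa\langle.1152\rangle<.05<.1562(1-.8^r)$.

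Start with $c=1$ and pass to successors while the type is C. If this process stops, the bounds telescope to the claim. If it does not stop, the claim follows in the limit, since every marked cover $N$ satisfies $E_N(c\mathbf f)\le.405\,rc$. ∎

## 7. Proof of the covering inequality

**Proposition 9.** *Every marked cover $M$ with parameters $(w,t,s)$ satisfies*

$$Z:=H(M)+(1-s)^q+K(1-w)^q+K(1-t)^q\ge1.$$

*Proof.* Put $M_1=M$. Let $M_{i+1}$ be the successor of $M_i$ when it exists, and write $E_i=E_{M_i}$. Put $\Lambda=(q-Z)/\xi$, so that $Z\ge1$ is equivalent to $\Lambda\le1$.

If $\alpha+\beta+\gamma=1$, applying (12) to $1-w$, $1-t$ and $1-s$ gives

$$\Lambda\le\kappa\langle\alpha\rangle+\kappa\langle\beta\rangle+\langle\gamma\rangle+E_1(\alpha,\beta,\gamma). \tag{14}$$

We distinguish six cases. They are exhaustive because the successor of a marked cover of type R₂ is not of type S.

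| Case | $M_1$ | $M_2$ | $M_3$ |
|---|---|---|---|
| 1 | S | | |
| 2 | R₁ | | |
| 3 | C | S | |
| 4 | C or R₂ | R | |
| 4 | C or R₂ | C | S or C |
| 5 | R₂ | C | R |
| 6 | C | C | R |

We take $\theta=0$ unless stated otherwise.

**Case 1.** Use (14) with $(\alpha,\beta,\gamma)=(.225,.375,.4)$, followed by (S):

$$\Lambda\le2\langle.4\rangle+\kappa\langle.225\rangle+2\kappa\langle.375\rangle+\sigma\langle.4125\rangle<.984.$$

**Case 2.** Let $\delta=t-z$ be the gap of $M_1$. By (9), (1), the inequality $s\le z$, and Lemma 2,

$$Z\ge g(z)+g(t)-3.16\,\delta^q\ge1+1.515\,\delta^2-3.16\,\delta^q.$$

This is at least $1$ when $\delta\le.108$, since $3.16\cdot(.108)^{q-2}<1.514$.

If $\delta>.108$, use (14) with $(.215,.42,.365)$, followed by (R) with $\lambda=.165$ and $\theta=.09$:

$$\begin{aligned}\Lambda&\le\kappa\langle.215\rangle+\kappa\langle.42\rangle+\langle.365\rangle+\langle.44\rangle+\langle.165\rangle+2\kappa\langle.05\rangle+\langle.56\rangle-.09\,r\delta\\&<1.0166-.0170<1.\end{aligned}$$

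**Case 3.** Apply (7) to $M_1$. Then apply (6) to $M_2$, with $m=w$ and $d=w-s\le s'$. This gives $Z\ge\Phi(s,t,w)$, where

$$\Phi=s^q+(1-s)^q+t^q+K(1-t)^q+K(1-w)^q+J\big((2w-s-t)^q-(w-s)^q\big).$$

We show that $\Phi>1$ on the simplex $0\le s\le t\le w\le1$.

Take a direction $\mathbf v=(v_1,v_2,v_3)$, and put $e=v_3-v_2$ and $f=v_2-v_1$. The second derivative of the last term of $\Phi$ in this direction, divided by $q\xi$, equals

$$J\big((2w-s-t)^{q-2}(2e+f)^2-(w-s)^{q-2}(e+f)^2\big).$$

Since $2w-s-t\ge w-s$ and $0\le w-s\le1$, this is at least

$$J(w-s)^{q-2}(3e^2+2ef)\ge-\tfrac J3f^2\ge-\tfrac12(v_1^2+v_2^2).$$

For the other terms, use $u^{q-2}\ge u$ on $[0,1]$. As $q\xi>3$, we obtain

$$\partial_{\mathbf v}^2\Phi\ge3\big(\tfrac12v_1^2+\tfrac12v_2^2+(1-w)v_3^2\big).$$

At $\mathbf x_0=(.532,.655,.771)$, direct evaluation gives $\Phi\approx1.00092$ and $\nabla\Phi\approx(-.0008,.0012,.0022)$. We use only that $\Phi(\mathbf x_0)>1.0008$ and $|\nabla\Phi(\mathbf x_0)|<.01$.

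Let $\mathbf x_0+\mathbf v$ lie in the simplex. At $\mathbf x_0+\tau\mathbf v$, with $0\le\tau\le1$, we have $1-w\ge.229(1-\tau)$. Hence $\partial^2_{\mathbf v}\Phi\ge3\cdot.229(1-\tau)|\mathbf v|^2$ there. Taylor's formula with integral remainder gives

$$\Phi(\mathbf x_0+\mathbf v)\ge1.0008-.01|\mathbf v|+.229|\mathbf v|^2>1.$$

**Case 4.** Use (14) with $(.225,.375,.4)$. Then use (C) with $\lambda=0$, which is valid for both possible types of $M_1$:

$$\begin{aligned}\Lambda&\le2\langle.4\rangle+2\kappa\langle.225\rangle+\kappa\langle.375\rangle+E_2(.375,.225,0)\\&<.62481+E_2(.375,.225,0).\end{aligned}$$

If $M_2$ is of type R, then (R) with $\lambda=.26$ gives

$$E_2(.375,.225,0)\le2\langle.26\rangle+2\kappa\langle.115\rangle+\langle.34\rangle<.3712,$$

which suffices.

If $M_2$ is of type C, use (C) with $\lambda=.195$. Since $\langle.195\rangle+\kappa\langle.18\rangle<.09102$,

$$\Lambda<.71583+E_3(.225,.18,.195).$$

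If $M_3$ is of type S, the last term is at most

$$\langle.195\rangle+\kappa\langle.18\rangle+\sigma\langle.315\rangle<.2697.$$

If $M_3$ is of type C, then (C) with $\lambda=.081$ and Lemma 8 bound it by

$$\langle.276\rangle+\kappa\langle.144\rangle+E_4(.18,.144,.081)<.12787+.1562.$$

In either event $\Lambda<.9999$.

**Case 5.** Use (14) with $(.235,.425,.34)$. Then apply (R2) with $\lambda=.125$, (C) with $\lambda=.18$, and (R) with $\lambda=.075$:

$$\begin{aligned}
\Lambda&\le\kappa\langle.235\rangle+\kappa\langle.425\rangle+\langle.34\rangle+\langle.465\rangle+\langle.125\rangle+2\kappa\langle.11\rangle+E_2(.425,.11,0),\\
E_2(.425,.11,0)&\le\langle.18\rangle+\kappa\langle.245\rangle+E_3(.11,.245,.18),\\
E_3(.11,.245,.18)&\le\langle.255\rangle+\langle.075\rangle+2\kappa\langle.035\rangle+\langle.28\rangle.
\end{aligned}$$

Thus $\Lambda<.6745+.1079+.2136<1$.

**Case 6.** Use (14) with $(.21,.4,.39)$. Then apply (C) with $\lambda=.02$, and again with $\lambda=.155$. Writing $E^*=E_3(.19,.245,.155)$, we get

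$$\Lambda\le\kappa\big(\langle.21\rangle+\langle.4\rangle+\langle.19\rangle+\langle.245\rangle\big)+\langle.39\rangle+\langle.41\rangle+\langle.175\rangle+E^*<.7266+E^*.$$

It suffices to prove $E^*<.2734$. Let $\delta$ be the gap of $M_3$. There are four possibilities.

*(a) $M_3$ is of type R₁ and $\delta\ge.08$.* Bound (R) with $\lambda=.13$ and $\theta=.03$ gives

$$E^*\le\langle.255\rangle+\langle.13\rangle+2\kappa\langle.06\rangle+\langle.335\rangle-.0024\,r<.2725.$$

*(b) $M_3$ is of type R₁ and $\delta<.08$.* Then $3.16\,\delta^\xi<.11<.05q$. Bound (R1) with $\theta=.05$ gives

$$E^*\le2\langle.295\rangle+\kappa\langle.19\rangle<.2731.$$

*(c) $M_3$ is of type R₂ and $M_4$ is of type C.* Apply (R2) with $\lambda=.115$, then (C) with $\lambda=.125$, and then (T):

$$\begin{aligned}
E^*&\le\langle.27\rangle+\langle.115\rangle+2\kappa\langle.075\rangle+E_4(.245,.075,0),\\
E_4(.245,.075,0)&\le2\langle.125\rangle+\kappa\langle.12\rangle+\kappa\langle.075\rangle+\langle.195\rangle.
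\end{aligned}$$

Hence $E^*<.2718$.

*(d) $M_3$ is of type R₂ and $M_4$ is of type R.* Apply (R2) with $\lambda=.115$ and $\theta=.05$, and then (R) with $\lambda=.165$ and $\theta=0$:

$$\begin{aligned}
E^*&\le\langle.22\rangle+\langle.115\rangle+2\kappa\langle.075\rangle+E_4(.245,.125,0),\\
E_4(.245,.125,0)&\le2\langle.165\rangle+2\kappa\langle.08\rangle+\langle.205\rangle.
\end{aligned}$$

Again $E^*<.2718$. This completes all cases. ∎

**Proof of Theorem 4.** Let $\mu$ be the infimum of the costs of $1$-covers. By scaling, every $u$-cover costs at least $\mu u^q$. Suppose for a contradiction that $\mu<1$.

Take a $1$-cover $\mathcal C$. Let $P$ be a largest piece, of size $x<1$. Let $P'$ be a largest piece on the other side with time in $(x,1)$. By Lemma 5(a), the sizes of $P$ and $P'$ sum to at least $1$. Both pieces have time at least $x$.

Call the earlier of them $B$ and the other $A$, breaking a tie arbitrarily. Let $B$ have size $s$ and time $t$, and let $w$ be the time of $A$. Then $w>x$, and $A$ has size at least $1-s$.

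Set $w_0=w$ and $\varepsilon=(1-\mu)w^q$, so that (3) holds. The pair $M=(\mathcal C_{<w}\cup\{B\},B)$ is a marked cover with parameters $(w,t,s)$. The following three disjoint families are not counted in $H(M)$:

- the piece $A$;
- the pieces on the side of $A$ with time in $(w,1)$;
- the pieces on the side of $B$ with time in $(t,1)$.

Lemma 5(b) and Proposition 9 give $\operatorname{cost}(\mathcal C)+\varepsilon\ge Z\ge1$. This is the first of the following three inequalities. The second comes from counting $\mathcal C_{<w}$ and $A$, and the third from counting $B$:

$$\operatorname{cost}(\mathcal C)\ge1-(1-\mu)w^q,\qquad \operatorname{cost}(\mathcal C)\ge\mu w^q+(1-s)^q,\qquad \operatorname{cost}(\mathcal C)\ge s^q.$$

Now let $\mathcal C$ run through a sequence of $1$-covers whose costs tend to $\mu$. The first inequality forces $w\to1$. The second then forces $s\to1$. The third gives $\mu\ge1$, a contradiction. ∎

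This proves Theorem 4, and with it Theorem 1.

**Remark.** Chan and Huang [2] also ask about a related function $W^{**}(n)$, whose recurrence charges each hanging subtree the worst-case value for its number of nodes. Our argument uses the actual widths of subtrees and does not determine that function.
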